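# One parametrix for the threshold resolvent expansion of discrete Schrödinger operators on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Jensen expanded the resolvent of a discrete Schrödinger operator on $\mathbb Z$, with a possibly non-local perturbation, at the threshold $0$. They identified the singular terms with the zero-energy solutions. Their proofs use an iterated inversion scheme and treat four cases separately. We give a short proof for all cases at once, using one explicit parametrix and one Neumann series. It needs two fewer powers of decay and two fewer powers of weight, and we show that the resulting exponents are optimal.

## 1. Introduction

### Setting

Let $(H_0x)(n)=2x(n)-x(n+1)-x(n-1)$. Split $\mathbb Z$ into $\mathbb Z_+=\{n\ge1\}$ and $\mathbb Z_-=\{n\le0\}$. Put $\rho(n)=n$ on $\mathbb Z_+$ and $\rho(n)=1-n$ on $\mathbb Z_-$, so that $\rho(n)$ is comparable to $(1+n^2)^{1/2}$. Define
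$$X_s=\{x:\rho^sx\in\ell^1\},\qquad Y_s=\{x:\rho^{-s}x\in\ell^\infty\},\qquad \mathcal B^s=\mathcal B(X_s,Y_s).$$
The norm of $K\in\mathcal B^s$ is $\sup_{n,m}|K(n,m)|\rho(n)^{-s}\rho(m)^{-s}$. We write $\langle x,y\rangle=\sum_n\overline{x(n)}y(n)$ and $|x\rangle\langle y|=\langle y,\cdot\rangle x$.

**Standing assumption.** For some real $\beta\ge1$, the operator $V:Y_\beta\to X_\beta$ is bounded, and $\langle x,Vy\rangle=\langle Vx,y\rangle$ for all $x,y\in Y_\beta$.

This is implied by Assumption 1.1 of [IJ1], which also requires a factorization of $V$ and a compactness condition. Set $H=H_0+V$ and $R(\kappa)=(H+\kappa^2)^{-1}$. Throughout, $\kappa\to0$ with $\operatorname{Re}\kappa>0$.

The spaces of zero-energy solutions are
$$\widetilde{\mathcal E}=\{u\in Y_\beta:Hu=0\},\qquad \mathcal E=\widetilde{\mathcal E}\cap\ell^\infty,\qquad E=\{u\in\widetilde{\mathcal E}:u(n)\to0\text{ as }|n|\to\infty\}.$$
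Let $\mathbf n,|\mathbf n|,\mathbf 1,\boldsymbol\sigma$ denote the sequences $n,|n|,1,\operatorname{sign}n$.

**Theorem 1.** We have $\dim\widetilde{\mathcal E}=\dim E+2<\infty$. Every $u\in\widetilde{\mathcal E}$ is a linear combination of $\mathbf n,|\mathbf n|,\mathbf 1,\boldsymbol\sigma$ plus a remainder tending to $0$. If $\beta>1$, the remainder lies in $X_{\beta-2}$.

For $\beta>1$, our $\mathcal E$ and $E$ are therefore the spaces defined in [IJ1].

Suppose that $\beta\ge2$ or $E=0$. Then $E\subset\ell^1$, and $E$ is the kernel of $H$ in $\ell^2$. For an orthonormal basis $(\phi_i)$ of $E$, the orthogonal projection
$$P=\sum_i|\phi_i\rangle\langle\phi_i|$$
also acts on $\ell^\infty$, and $\mathcal E=E\oplus(\mathcal E\cap\ker P)$. On $\mathcal E$, the form
$$(\chi,\psi)_\infty=\sum_\pm\overline{\chi(\pm\infty)}\,\psi(\pm\infty)$$
has null space $E$. Choose a basis $(\psi_j)$ of $\mathcal E\cap\ker P$ that is orthonormal for this form, and put
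$$\Pi=\sum_j|\psi_j\rangle\langle\psi_j|.$$

**Theorem 2 (main theorem).** Let $N\ge-1$ be an integer and let $\beta\ge N+4$. If $E=0$, it suffices that $\beta\ge N+3$. If $\mathcal E=0$, it suffices that $\beta\ge N+2$. Then $R(\kappa)$ exists for all small $\kappa$ with $\operatorname{Re}\kappa>0$, and
$$R(\kappa)=\kappa^{-2}P+\kappa^{-1}\Pi+\sum_{j=0}^N\kappa^jG_j+O(|\kappa|^{N+1})\quad\text{in }\mathcal B^{N+2}.\tag{1}$$
The coefficients $G_j$ lie in $\mathcal B^{j+1}$ and are given by formula (11) below. If $N\ge0$, then $HG_0=G_0H=1-P$ on $X_1$.

The threshold $4$ reduces to the threshold $0$, because $JHJ=4-(H_0-JVJ)$ for $(Jx)(n)=(-1)^nx(n)$.

### Earlier results

Expansions of this type go back to Jensen and Kato [JK]. The main result of Ito and Jensen [IJ1, Theorems 1.3, 1.7, 1.9] consists of:

- the expansion for $N\ge-2$ and $\beta\ge N+6$, in $\mathcal B^{N+4}$, with $G_j\in\mathcal B^{j+3}$;
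- the identification of the coefficient of $\kappa^{-2}$, and of the coefficient of $\kappa^{-1}$ modulo terms built from $E$;
- the dimension formula of Theorem 1 for $\beta\ge4$, and the identity $HG_0=G_0H=1-P$ for $\beta\ge5$.

Theorems 1 and 2 contain all of this. The case $N=-2$ follows from our case $N=-1$. In the variable $z$ of [IJ1], where $\kappa=-i\sqrt z$, the singular part of (1) reads $-z^{-1}P+iz^{-1/2}\Pi$.

The proof in [IJ1] applies the Jensen–Nenciu inversion formula [JN] up to three times and analyses the kernel of each intermediate operator. Ito and Jensen later treated the half-line [IJ2] and graphs with finitely many rays [IJ3].

The last paper contains the simplest earlier proof I know. It saves one inversion by using a Dirichlet reference operator, and it identifies the coefficient of $\kappa^{-1}$ exactly as $\Pi$. It still iterates the scheme and separates the four threshold types. In the general case it still requires $\beta\ge N+6$ and works in $\mathcal B^{N+4}$. The same scheme is used in current work on lattices [CHY].

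### What is new

The new step is the parametrix
$$F(\kappa)=g(\kappa)\,(1-\kappa^{-1}W\Pi)+\kappa^{-2}P,$$
where $g(\kappa)$ is the resolvent of a Dirichlet operator $D$ and $W=H-D$. A short positivity argument shows that $(H+\kappa^2)F(\kappa)$ has an invertible limit at $\kappa=0$, whatever the threshold type.

The proof needs no factorization of $V$, no intermediate operators and no iteration. Only the first two Taylor coefficients of $g$ are computed. The exponents $N+4$ and $N+2$ in Theorem 2 improve on the earlier $N+6$ and $N+4$, and Section 5 shows that they are optimal.

The Dirichlet reference operator and the normalization of $\Pi$ are taken from [IJ3]. Removing an eigenvalue by adding its projection is a standard device; see for example [AHS]. The only non-elementary result we use is the Fredholm alternative: an invertible operator plus a compact operator has closed range, and the codimension of its range is finite and equals the dimension of its kernel.

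Sections 2–4 contain the complete proofs of Theorems 1 and 2.

## 2. The cut Laplacian

For an integer $s\ge0$, say that a family $B(\kappa)$ in a Banach space is **of class $s$** if
$$B(\kappa)=\sum_{0\le j<s}\kappa^jB_j+O(|\kappa|^s).$$
Products of operator families of class $s$ are of class $s$. If $s\ge1$, then $(B(\kappa)-B_0)/\kappa$ is of class $s-1$. If moreover $B_0$ is invertible, then $B(\kappa)^{-1}$ is of class $s$, by the Neumann series.

Cut the bond between $0$ and $1$:
$$D=H_0+|\delta_0\rangle\langle\delta_1|+|\delta_1\rangle\langle\delta_0|,\qquad W=H-D,\qquad g(\kappa)=(D+\kappa^2)^{-1}.$$
Then $W$ satisfies the standing assumption. The inclusion $\ell^\infty\subset Y_\beta$ is a norm limit of truncations, so $W:\ell^\infty\to X_\beta$ is compact.

The operator $D$ is the direct sum of the Dirichlet Laplacians on $\mathbb Z_+$ and $\mathbb Z_-$. The reflection $n\mapsto1-n$ exchanges them, so we write kernels on $\mathbb Z_+$ only. The sequences annihilated by $D$ are spanned by $\rho_\pm=\rho\,1_{\mathbb Z_\pm}$.

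**Lemma 3.** For every integer $s\ge1$, the family $g(\kappa)$ is of class $s$ in $\mathcal B^s$. Its first Taylor coefficients are
$$g_0(n,m)=\min(n,m),\qquad g_1=-\sum_\pm|\rho_\pm\rangle\langle\rho_\pm|.$$

*Proof.* Let $\mu=2\operatorname{arsinh}(\kappa/2)=\kappa+O(\kappa^3)$. This function is holomorphic for $|\kappa|<2$, and $\operatorname{Re}\mu>0$ when $\operatorname{Re}\kappa>0$. Since $2+\kappa^2=2\cosh\mu$, the method of images gives
$$g(\kappa;n,m)=\frac{e^{-\mu|n-m|}-e^{-\mu(n+m)}}{2\sinh\mu}=\sum_{k=1}^{\min(n,m)}e^{-\mu(|n-m|+2k-1)}.$$
At $\kappa=0$ this sum has value $\min(n,m)$ and derivative $-nm$.

For $|\kappa|\le1$, $\operatorname{Re}\kappa\ge0$ and $t\ge1$, we have $|\partial_\kappa^je^{-\mu t}|\le C_jt^j$. Hence
$$|\partial_\kappa^jg(\kappa;n,m)|\le C_j\min(n,m)(n+m)^j\le C(nm)^s\qquad(0\le j\le s).$$
Taylor's formula proves the claim. ∎

**Lemma 4.** The operator $g_0:X_1\to\ell^\infty$ is bounded and symmetric, and $Dg_0=1$. For $h\in X_1$:

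(a) $g_0h=\langle\rho_\pm,h\rangle+r$ on $\mathbb Z_\pm$, where $r(n)\to0$. If $h\in X_t$ with $t>1$, then $r\in X_{t-2}$.

(b) $\langle g_0h,h\rangle>0$ unless $h=0$.

*Proof.* The first assertions are immediate from the kernel. For (a), use
$$r(n)=-\sum_{m>n}(m-n)h(m),\qquad \sum_{1\le n<m}n^{t-2}(m-n)\le C_tm^t\quad(t>1).$$
For (b), use
$$\sum_{n,m\ge1}\min(n,m)\,\overline{h(n)}h(m)=\sum_{k\ge1}\Big|\sum_{m\ge k}h(m)\Big|^2.\qquad∎$$

## 3. Zero-energy solutions: proof of Theorem 1

If $u\in\widetilde{\mathcal E}$, then $D(u+g_0Wu)=0$. Hence
$$u=a_+\rho_++a_-\rho_--g_0Wu\tag{2}$$
for some $a_\pm\in\mathbb C$. Since $Wu\in X_\beta$, Lemma 4(a) gives the asymptotics in Theorem 1.

The solution $u$ is bounded exactly when $a_+=a_-=0$. Thus
$$\psi=-g_0W\psi,\qquad \psi(\pm\infty)=-\langle\rho_\pm,W\psi\rangle\qquad(\psi\in\mathcal E).\tag{3}$$

Fix $s\in[1,\beta]$ and let $A=1+Wg_0=Hg_0$. On $X_s$ this is the identity plus a compact operator. Let $\chi,\psi\in\mathcal E$ and $h\in X_s$. From (3), the symmetry of $W$ and $g_0$, and the formula for $g_1$, we get
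$$AW\psi=0,\qquad \langle\chi,Ah\rangle=0,\qquad -\langle\chi,Wg_1W\psi\rangle=(\chi,\psi)_\infty.\tag{4}$$

It remains to count dimensions. The map $g_0:\ker A\to\mathcal E$ is a bijection with inverse $-W$. So $\mathcal E$ is finite-dimensional, and $\operatorname{Ran}A$ has codimension $\dim\mathcal E$. By (4), $\operatorname{Ran}A$ is therefore exactly the annihilator of $\mathcal E$ in $X_s$.

A pair $(a_+,a_-)$ occurs in (2) if and only if the equation $Ah=-W(a_+\rho_++a_-\rho_-)$ has a solution $h\in X_s$. By (3), this is equivalent to
$$\sum_\pm\overline{\chi(\pm\infty)}\,a_\pm=0\qquad\text{for all }\chi\in\mathcal E.$$
Such pairs form a space of dimension $2-\dim(\mathcal E/E)$. Hence
$$\dim\widetilde{\mathcal E}=\dim\mathcal E+2-\dim(\mathcal E/E)=\dim E+2.\qquad∎$$

## 4. Proof of Theorem 2

Put $s=N+2\ge1$. By Theorem 1, each of the alternative hypotheses on $\beta$ implies
$$s\le\beta,\qquad E\subset X_s,\qquad s+1\le\beta\ \text{ if }\Pi\ne0.\tag{5}$$
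We use nothing else about $\beta$. Note that $P$ is bounded on both $X_s$ and $Y_s$.

**Step 1: the parametrix.** Define
$$F(\kappa)=g(\kappa)(1-\kappa^{-1}W\Pi)+\kappa^{-2}P:X_s\to\ell^2,\qquad T(\kappa)=(H+\kappa^2)F(\kappa).\tag{6}$$
We have $(H+\kappa^2)g(\kappa)=1+Wg(\kappa)$ and $HP=0$. Also $(1+Wg_0)W\Pi=0$ by (4). Therefore
$$T(\kappa)=1+Wg(\kappa)-W\,\frac{g(\kappa)-g_0}{\kappa}\,W\Pi+P.\tag{7}$$

This family is of class $s$ in $\mathcal B(X_s)$. For the second term, apply Lemma 3. The third term is present only if $\Pi\neq0$. In that case $W$ maps $Y_{s+1}$ to $X_{s+1}$ by (5), and the difference quotient is of class $s$ in $\mathcal B^{s+1}$ by Lemma 3.

The constant term of $T(\kappa)$ is
$$T_0=A-Wg_1W\Pi+P,$$
which is the identity plus a compact operator.

**Step 2: $T_0$ is invertible.** For $\chi\in\mathcal E$ and $h\in X_s$, (4) gives
$$\langle\chi,T_0h\rangle=\sum_j(\chi,\psi_j)_\infty\langle\psi_j,h\rangle+\langle P\chi,h\rangle=\langle\chi,h\rangle.\tag{8}$$
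The last equality is immediate for $\chi=\phi_i$ and for $\chi=\psi_k$, and these vectors span $\mathcal E$.

Suppose $T_0h=0$. By (8), $h$ is orthogonal to $\mathcal E$, so $Ph=\Pi h=0$. Thus $Hg_0h=Ah=T_0h=0$, which means $g_0h\in\mathcal E$. But then $\langle g_0h,h\rangle=0$, and Lemma 4(b) gives $h=0$. By the Fredholm alternative, $T_0$ is invertible.

Hence $T(\kappa)^{-1}$ exists for small $\kappa$ and is of class $s$ in $\mathcal B(X_s)$.

**Step 3: the expansion.** For such $\kappa$, we have $(H+\kappa^2)F(\kappa)T(\kappa)^{-1}=1$ on $X_s$. So $H+\kappa^2$ has dense range in $\ell^2$. It is a compact perturbation of the invertible operator $D+\kappa^2$, and is therefore invertible. Consequently $R(\kappa)=F(\kappa)T(\kappa)^{-1}$ on $X_s$.

Since $PR(\kappa)=\kappa^{-2}P$, we may write $R(\kappa)=\kappa^{-2}P+(1-P)F(\kappa)T(\kappa)^{-1}$. That is,
$$\boxed{\,R(\kappa)=\kappa^{-2}P+\kappa^{-1}(1-P)\,g(\kappa)\,(\kappa-W\Pi)\,T(\kappa)^{-1}.\,}\tag{9}$$
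The operator multiplying $\kappa^{-1}$ is of class $s$ in $\mathcal B^s$. Its constant term is
$$-(1-P)g_0W\Pi T_0^{-1}=(1-P)\Pi T_0^{-1}=\Pi.\tag{10}$$
Here we used (3), $P\Pi=0$, and the identity $\Pi T_0=\Pi$, which follows from (8). This proves (1).

**Step 4: the coefficients.** Put
$$F_k=g_k-g_{k+1}W\Pi,\qquad S_0=(1+P+WF_0)^{-1},\qquad S_k=-S_0\sum_{i=1}^kWF_iS_{k-i}.$$
By (7), the $S_k$ with $k<s$ are the coefficients of $T(\kappa)^{-1}$. Multiplying out (9) gives
$$G_j=\Pi S_{j+1}+(1-P)\sum_{k=0}^jF_kS_{j-k}\qquad(0\le j\le N).\tag{11}$$

The $G_j$ do not depend on $N$, because the expansion of each matrix element is unique. By (1) with $N$ replaced by $j-1$, the family
$$\kappa^{-j}\Big(R(\kappa)-\kappa^{-2}P-\kappa^{-1}\Pi-\sum_{0\le i<j}\kappa^iG_i\Big)$$
is bounded in $\mathcal B^{j+1}$. It converges entrywise to $G_j$, so $G_j\in\mathcal B^{j+1}$.

Finally, $H$ is bounded on $X_t$ and on $Y_t$ for $0\le t\le\beta$. If $N\ge0$, comparing constant terms in $(H+\kappa^2)R(\kappa)=R(\kappa)(H+\kappa^2)=1$ gives $HG_0=G_0H=1-P$ on $X_s$. Since $G_0\in\mathcal B^1$, this extends to $X_1$ by density. ∎

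## 5. The exponents are optimal

Let $R_0(\kappa)=(H_0+\kappa^2)^{-1}$, with kernel $e^{-\mu|n-m|}/(2\sinh\mu)$. The coefficient of $\kappa^j$ in this kernel is a polynomial in $|n-m|$ of degree exactly $j+1$. So already for $V=0$, neither $\mathcal B^{j+1}$ nor $\mathcal B^{N+2}$ in Theorem 2 can be replaced by a space with a smaller exponent.

The general condition $\beta\ge N+4$ cannot be weakened either.

**Proposition 5.** For every integer $N\ge-1$ there is a rank-one $V$, satisfying the standing assumption for all $\beta\in[1,N+4)$, such that the matrix element $R(\kappa;0,1)$ has no expansion $\sum_{j=-2}^Nc_j\kappa^j+O(\kappa^{N+1})$ as $\kappa\downarrow0$.

*Proof.* Put $s=N+2$. Let $\phi(n)=n^{-s-1}$ on $\mathbb Z_+$ and $\phi=0$ on $\mathbb Z_-$. Set
$$w=H_0\phi,\qquad V=-\frac{|w\rangle\langle w|}{\langle\phi,w\rangle}.\tag{12}$$
Here $\langle\phi,w\rangle>0$. Since $w=O(\rho^{-s-3})$, we have $w\in X_\beta$ for all $\beta<N+4$.

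Let $y=R_0(\kappa)\phi$, so that $R_0(\kappa)w=\phi-\kappa^2y$. The rank-one resolvent formula is
$$R=R_0+\frac{|R_0w\rangle\langle R_0w|}{\langle\phi,w\rangle-\langle w,R_0w\rangle}.$$
It gives
$$\kappa R(\kappa;0,1)=\kappa R_0(\kappa;0,1)-\kappa y(0)\,q(\kappa),\qquad q(\kappa)=\frac{1-\kappa^2y(1)}{\|\phi\|_2^2-\kappa^2\langle\phi,y\rangle}.$$
By Taylor's formula, $\kappa R_0(\kappa)$ is of class $s-1$ in $\mathcal B^{s-1}$. As $\phi\in X_{s-1}$, the function $q$ is of class $s$ with nonzero constant term. In particular, $\kappa R(\kappa;0,1)$ is bounded.

If the expansion existed, then $\kappa R(\kappa;0,1)$ would be of class $s$. The same would then hold for $\kappa y(0)$, and hence for
$$2\sinh\mu\cdot y(0)=\sum_{n\ge1}n^{-s-1}e^{-\mu n}.$$
Integrating $\sum_{n\geq 1} n^{-1}e^{-\mu n}=-\log(1-e^{-\mu})$ a total of $s$ times shows that this sum is $-(-\mu)^s\log\mu/s!$ plus a function holomorphic at $0$. So it is not of class $s$, a contradiction. ∎

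## 6. Complements

This section treats the remaining statements in the introduction of [IJ1] and the refined expansions in its Section 5. We do not reproduce the case tables of [IJ1] or its case-by-case expressions for $G_0$. They are phrased through the intermediate operators, and (11) replaces them by one formula.

### 6.1 The refined expansions

Theorem 2 contains the type-dependent expansions of [IJ1, Section 5], apart from one special situation. If $\mathcal E=\mathbb C\mathbf 1$ and $N\ge0$, then [IJ1] needs only $\beta\ge N+2$. Our argument gives this too.

Let $2\le s=N+2\le\beta$. Here $P=0$. By (7), $T(\kappa)$ is of class $s-1$ in $\mathcal B(X_s)$. Step 2 and the identity $R=FT^{-1}$ are unchanged. Using $\Pi T_0=\Pi$, we obtain
$$R-\kappa^{-1}\Pi=\Big[(F-\kappa^{-1}\Pi)-\kappa^{-1}\Pi(T-T_0)\Big]T^{-1}.$$
The family $F-\kappa^{-1}\Pi=g-\kappa^{-1}(g-g_0)W\Pi$ is of class $s-1$ in $\mathcal B^s$. Since $W\mathbf 1=-D\mathbf 1$ has finite support, (7) shows that $\Pi T$ is of class $s$ in $\mathcal B^s$. So $R-\kappa^{-1}\Pi$ is of class $s-1$ in $\mathcal B^s$, which is (1).

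### 6.2 The quasi-symmetric formula for $G_0$

Let $\Gamma\in\mathcal B^1$ have kernel $-|n-m|/2$. Call a sequence *quasi-symmetric* if it has the form $a|\mathbf n|+b\boldsymbol\sigma+o(1)$.

**Proposition 6** (compare [IJ1, Theorem 1.11]). Let $\beta\ge4$. The following are equivalent:

1. $\widetilde{\mathcal E}$ contains no nonzero quasi-symmetric sequence.
2. $1+\Gamma V$ is invertible on $Y_1$.
3. $1+V\Gamma$ is invertible on $X_1$.

In that case $\dim\widetilde{\mathcal E}=2$ and $\dim\mathcal E\le1$. Moreover, with $L=(1+\Gamma V)^{-1}\Gamma=\Gamma(1+V\Gamma)^{-1}$,
$$G_0=L+\sum_{j=1}^2\varepsilon_j|\Psi_j\rangle\langle\Psi_j|\qquad\text{for some }\Psi_j\in\widetilde{\mathcal E},\ \varepsilon_j\in\{0,\pm1\}.$$

*Proof.* For $h\in X_1$ we have $H_0\Gamma h=h$ and, as in Lemma 4(a),
$$\Gamma h=-\tfrac12\langle\mathbf 1,h\rangle|\mathbf n|+\tfrac12\langle\mathbf n,h\rangle\boldsymbol\sigma+o(1).$$
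So $\ker(1+\Gamma V)$ consists of quasi-symmetric solutions. Conversely, if $u$ is such a solution, then $(1+\Gamma V)u$ is quasi-symmetric and lies in $\ker H_0=\operatorname{span}\{\mathbf 1,\mathbf n\}$, so it vanishes.

The inclusion $Y_1\subset Y_\beta$ is compact, so $\Gamma V$ is compact on $Y_1$. Thus conditions 1 and 2 are equivalent. Conditions 2 and 3 are equivalent by the identity $(1+BC)^{-1}=1-B(1+CB)^{-1}C$.

Now assume condition 1. Then $E=0$, so $\dim\widetilde{\mathcal E}=2$. Also $\dim\mathcal E\le1$, since otherwise $\mathcal E$ would contain a solution $\boldsymbol\sigma+o(1)$.

The operator $K=G_0-L$ is symmetric, and $HK=0$ because $HG_0=HL=1$. Thus $K$ has range in $\widetilde{\mathcal E}$, and by symmetry it vanishes on the annihilator of $\widetilde{\mathcal E}$. Hence $K=\sum c_{ij}|u_i\rangle\langle u_j|$ for a basis $u_1,u_2$ of $\widetilde{\mathcal E}$ and a Hermitian matrix $(c_{ij})$. Diagonalize this matrix. ∎

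### 6.3 Two corrections to side statements

Our statements differ from the arXiv version of [IJ1] in two places. Neither affects its main theorem.

**The signs in Proposition 6.** Theorem 1.11 of [IJ1] is printed with $\dim\widetilde{\mathcal E}-\dim\mathcal E$ terms and no signs. The detailed formulas in its Section 5 do allow two terms and both signs, and these are needed.

Take $H=D-|\delta_1\rangle\langle\delta_1|$. Then $\widetilde{\mathcal E}=\operatorname{span}\{1_{\mathbb Z_+},\rho_-\}$, so condition 1 holds and $\dim\mathcal E=1$. We have $G_0\delta_0=1_{\mathbb Z_-}$. The sequence $L\delta_0$ is the unique quasi-symmetric solution of $Hu=\delta_0$, namely $1_{\mathbb Z_-}-1_{\mathbb Z_+}$. Hence $K(0,0)=0$ and $K(1,0)=1$, so $K$ is indefinite of rank two.

**The endpoint $\beta=1$ in Theorem 1.** Theorem 1.5 of [IJ1] asserts a remainder in $X_{\beta-2}$ also for $\beta=1$. This fails. Take $\phi(n)=1/\log(2+|n|)$ in (12). Then $w\in X_1$, $H\phi=0$ and $\phi(n)\to0$, but $\phi\notin X_{-1}$.

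## References

[AHS] S. Agmon, I. Herbst and E. Skibsted, *Perturbation of embedded eigenvalues in the generalized N-body problem*, Comm. Math. Phys. **122** (1989), 411–438.

[CHY] Y. Chen, S. Huang and X. Yao, *Resolvent expansions at all spectral thresholds for three-dimensional discrete Schrödinger operators*, arXiv:2610.19845.

[IJ1] K. Ito and A. Jensen, *A complete classification of threshold properties for one-dimensional discrete Schrödinger operators*, Rev. Math. Phys. **27** (2015), 1550002. Statements and numbering are quoted from arXiv:1312.1396.

[IJ2] K. Ito and A. Jensen, *Resolvent expansions for the Schrödinger operator on the discrete half-line*, J. Math. Phys. **58** (2017), 052101.

[IJ3] K. Ito and A. Jensen, *Resolvent expansion for the Schrödinger operator on a graph with infinite rays*, J. Math. Anal. Appl. **464** (2018), 616–661; arXiv:1712.01592.

[JK] A. Jensen and T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. **46** (1979), 583–611.

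[JN] A. Jensen and G. Nenciu, *A unified approach to resolvent expansions at thresholds*, Rev. Math. Phys. **13** (2001), 717–754; erratum, ibid. **16** (2004), 675–677.
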